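\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb,dsfont,enumerate}
\usepackage[margin=30mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\bY}{\mathbf{Y}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathds{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ga}{\gamma}
\newcommand{\cov}{\mathrm{Cov}}
\newcommand{\var}{\mathrm{Var}}
\newcommand{\dint}{\mathrm{d}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\title{A Short Proof of the Transition of $\alpha$-mixing\\
for Markov Chains in Random Environments}
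\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lovas proved laws of large numbers and a Gaussian approximation for Markov
chains in non-stationary, strongly mixing environments, under drift and
minorization conditions. The difficult step is a coupling estimate of order
$e^{-c\sqrt n}$. We obtain it from a short induction and a linear recursion
over deterministic blocks, without return times. The same estimate constructs
the stationary solution and gives forward coupling with it. We also show that
one integrability hypothesis of the original statement has to be taken
uniformly in time.
\end{abstract}

\section*{Introduction}

Let $\X$ and $\Y$ be Polish spaces. An $\X$-valued time series that responds to
a $\Y$-valued exogenous process $\bY=(Y_t)$ is often modelled by
\begin{equation}\label{eq:iter}
X_{t+1}=f(X_t,Y_t,\eps_{t+1}),
\end{equation}
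with $f$ measurable and $(\eps_t)$ an i.i.d.\ noise independent of $\bY$. Once
$\bY$ is frozen, $X$ is a time-inhomogeneous Markov chain, so $X$ is called a
Markov chain in a random environment (MCRE). Examples include queues with
dependent service times and Langevin algorithms fed by dependent data.

\smallskip
For stationary environments, convergence under drift and minorization
conditions was established by Gerencs\'er and R\'asonyi \cite{GR1}, Lovas and
R\'asonyi \cite{LR1}, and Truquet \cite{T1}. Coupling was used in \cite{T2,LR2}
to pass strong mixing from the environment to the chain. Lovas \cite{L} removed
stationarity. His main theorem on MCREs, \cite[Theorem 2.5]{L}, gives the $L^1$
and strong laws of large numbers and a Gaussian approximation for partial sums.

Most of the work in \cite{L} goes into showing that two copies of the chain
meet within $n$ steps, except with probability $O(e^{-c\sqrt n})$. The proof,
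in Appendix C there, follows the successive returns of the pair to the small
sets, bounds each excursion, sums over the possible return times, and averages
the resulting double sum. Lovas and Truquet \cite{LT} later allowed non-uniform
minorization and slower contraction. They count returns of the environment to a
good region, and their coupling bound involves its mixing coefficients. Lovas,
R\'asonyi and Truquet \cite{LRT} couple at deterministic times, under the
different hypothesis that $f$ is a contraction up to a bounded perturbation.

\smallskip
Our aim is to prove Lovas's theorem without counting returns. We cut time into
blocks of length $L$ and ask for a single coupling attempt in each block. If
$\Delta_t$ is the probability that the two copies differ at time $t$, this gives
\[
\Delta_{t+L}\le\rho\,\Delta_t+M\rho^L
\]
with constants $\rho<1$ and $M$. After $L$ blocks, that is, after $L^2$ steps,
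$\Delta_t$ is $O(\rho^L)$. This is the required estimate.

The ingredients are known. The bound for one block is, up to normalization, the
case $j=1$ of Rosenthal's inequality \cite{R} in the time-inhomogeneous form of
Douc, Moulines and Rosenthal \cite[Theorem 8]{DMR}. We prove it with the case
distinction used by Hairer and Mattingly \cite{HM}. For $j=1$ the constant that
measures overshoot from the small set drops out, and in a random environment
that constant is the source of the trouble. Our contribution is to use this
case only, and to start each block afresh from a moment bound averaged over the
environment. A related use of uniform tightness at deterministic times appears
in \cite{GR2}. The passage from coupling to mixing is Lovas's, and we include
its proof. As in \cite{L}, we quote central limit theorems for general strongly
mixing sequences.

\smallskip
One hypothesis needs a correction. In \cite{L} certain expectations are only
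assumed finite at each time, but the moment bound \cite[Lemma 2.3]{L} uses their
suprema over time. Without this uniformity, which is explicit in \cite{LT}, the
theorem is false (Appendix \ref{ap:example}). We use it for that moment bound
and nowhere else.

\smallskip
Section \ref{sec:mix} reduces the limit theorems to a coupling estimate. Section
\ref{sec:mcre} contains the new proof of that estimate, the main theorem, and
the stationary case. Section \ref{sec:queue} treats the single-server queue.
The facts we need about mixing sequences are in Appendix \ref{ap:mixing}.

\bigskip\noindent
{\bf Notations and conventions.} We write $\N=\{0,1,\ldots\}$, and $G$ denotes a
standard Gaussian variable. Empty sums equal $0$ and empty products equal $1$.
All functions are measurable. Numbered results of \cite{L} refer to its fifth
arXiv version.

\section{From coupling to mixing}\label{sec:mix}

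For $\sigma$-algebras $\mathcal G,\mathcal H$ and a process $W$, put
\[
\alpha(\mathcal G,\mathcal H)=\sup_{A\in\mathcal G,\,B\in\mathcal H}
|\cov(\ind_A,\ind_B)|,\qquad
\alpha^W(n)=\sup_j\alpha\big(\sigma(W_k:k\le j),\sigma(W_k:k\ge j+n)\big).
\]
The process is \emph{strongly mixing} if $\alpha^W(n)\to0$. If $U$ and $U'$ take
values in $[0,1]$, then writing $U=\int_0^1\ind_{U>u}\,\dint u$, and likewise
for $U'$, shows that
\begin{equation}\label{eq:cov}
|\cov(U,U')|\le\alpha(\sigma(U),\sigma(U')).
\end{equation}

In this section $X_0$, $\bY$ and $(\eps_t)$ are independent. Let
$(Z^x_{s,t})_{t\ge s}$ be the solution of \eqref{eq:iter} that starts from $x$
at time $s$. For a fixed $x\in\X$, set
\[
b(n)=\sup_{j\in\N}\P\big(X_{j+n}\ne Z^x_{j,j+n}\big).
\]
Two solutions that meet stay together, so $b$ is non-increasing.

\begin{lemma}\label{lem:transfer}
For $0\le m<n$ we have $\alpha^X(n)\le\alpha^Y(m+1)+b(n-m)$.
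\end{lemma}
\begin{proof}
Let $A\in\sigma(X_0,\ldots,X_j)$ and $B=\{(X_k)_{k\ge j+n}\in H\}$, with $H$
measurable. Put $B'=\{(Z^x_{j+m,k})_{k\ge j+n}\in H\}$. The events $B$ and $B'$
coincide on $\{X_{j+n}=Z^x_{j+m,j+n}\}$, so
$|\cov(\ind_A,\ind_B-\ind_{B'})|\le b(n-m)$. Given $\bY$, the events $A$ and
$B'$ are independent, since they use disjoint parts of the noise. Moreover,
$\P(A\mid\bY)$ depends only on $(Y_k)_{k<j}$, and $\P(B'\mid\bY)$ only on
$(Y_k)_{k\ge j+m}$. By \eqref{eq:cov},
\[
|\cov(\ind_A,\ind_{B'})|=\big|\cov\big(\P(A\mid\bY),\P(B'\mid\bY)\big)\big|
\le\alpha^Y(m+1).\qedhere
\]
\end{proof}

For $\Phi:\X\to\R$ we write
\[
S_n=\sum_{k=1}^n\big(\Phi(X_k)-\E\Phi(X_k)\big),\qquad \sigma_n^2=\var(S_n)/n.
\]

\begin{theorem}\label{thm:general}
Let $\sup_n\E|\Phi(X_n)|^p<\infty$ for some $p>1$, and put
$a_n=\alpha^Y(n)+b(n)$.
\begin{enumerate}[A)]
\item If $a_n\to0$, then $S_n/n\to0$ in $L^1$.
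\item If $a_n=O(n^{-\theta})$ for some $\theta>0$, then $S_n/n\to0$ almost
surely.
\item If $p>2$ and $\sum_n(n+1)^2a_n^{(p-2)/(p+2)}<\infty$, then
\begin{equation}\label{eq:clt}
\E g(S_n/\sqrt n)-\E g(\sigma_nG)\to0
\quad\text{for every bounded continuous }g,
\end{equation}
and there is $\sigma>0$ such that
\begin{equation}\label{eq:tail}
\limsup_{n\to\infty}\P(|S_n|\ge u\sqrt n)\le\P(\sigma|G|>u),\qquad u>0.
\end{equation}
\end{enumerate}
\end{theorem}
\begin{proof}
Lemma \ref{lem:transfer} gives $\alpha^{\Phi(X)}(n)\le a_{\fl{n/2}}$ for
$n\ge1$, so $\alpha^{\Phi(X)}$ inherits each of the three decay conditions.
Parts A) and B) follow from Lemma \ref{lem:lln}, and \eqref{eq:clt} from Theorem
\ref{thm:ekstrom}. In case C), inequality \eqref{eq:davydov} shows that
$\sigma_n$ is bounded, say by $\sigma>0$. For $0<u'<u$, apply \eqref{eq:clt} to
a continuous $g$ with $\ind_{|z|\ge u}\le g(z)\le\ind_{|z|>u'}$. The left side
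of \eqref{eq:tail} is then at most $\P(\sigma|G|>u')$. Let $u'\uparrow u$.
\end{proof}

A dependent noise is covered by regarding $(Y_t,\eps_{t+1})$ as the environment.
Thus Theorem \ref{thm:general} contains \cite[Theorem 1.5]{L}.

\section{Chains in a random environment}\label{sec:mcre}

Let $Q$ be a probability kernel from $\Y\times\X$ to $\X$. We call $X$ an MCRE
with kernel $Q$ if, given $\bY$ and the past of $X$ up to time $t$, the law of
$X_{t+1}$ is $Q(Y_t,X_t,\cdot)$. The following are the conditions of
\cite[Assumption 2.2]{L}, apart from its integrability requirement.

\begin{assumption}\label{as:main}
There are $V:\X\to[0,\infty)$, $\ga:\Y\to(0,\infty)$ and $K:\Y\to[1,\infty)$
such that
\begin{equation}\label{eq:drift}
\int V(z)\,Q(y,x,\dint z)\le\ga(y)V(x)+K(y),\qquad x\in\X,\ y\in\Y.
\end{equation}
With $\ga_t=\ga(Y_t)$ and $K_t=K(Y_t)$ for $t\ge0$, and $K_{-1}=1$, put
\[
d_n=\sup_{j\ge-1}\E[K_j\ga_{j+1}\cdots\ga_{j+n}]\in[0,\infty],\qquad n\in\N.
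\]
We assume:
\begin{enumerate}[A)]
\item $\bar\ga:=\limsup_nd_n^{1/n}<1$.
\item There are $r>0$ with $(1+r)\bar\ga<1$, a number $\bar\beta\in[0,1)$ and a
probability kernel $\kappa$ from $\Y$ to $\X$ such that
\[
Q(y,x,\cdot)\ge(1-\bar\beta)\kappa(y,\cdot)
\quad\text{whenever}\quad V(x)\le R(y):=\frac{2K(y)}{r\ga(y)}.
\]
\end{enumerate}
\end{assumption}

Let $\rho$ be the midpoint between $\max\{\bar\beta,(1+r)\bar\ga\}$ and $1$. Put
$D_L=\sum_{k\ge L}d_k$. Since $\bar\ga<\rho/(1+r)$, there is $L_0\ge1$ such that
\begin{equation}\label{eq:D}
(1+r)^LD_L\le\rho^L,\qquad L\ge L_0.
\end{equation}

The law of $(X,\bY)$ is determined by $Q$ and the law of $(X_0,\bY)$, so we are
free to choose $f$. We use the usual splitting \cite{N}. Let
$\tilde Q=(Q-(1-\rho)\kappa)/\rho$ where $V(x)\le R(y)$, and $\tilde Q=Q$
elsewhere. This is a probability kernel because $\rho\ge\bar\beta$. Every
probability kernel into a Polish space is the law of a jointly measurable
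function of its parameter and a uniform variable on $[0,1]$
\cite[Lemma 3.22]{K}. Let $g$ and $h$ be such functions for $\kappa$ and
$\tilde Q$. Take $\eps_t$ uniform on $[0,1]^2$, and define
\[
f(x,y,(u,u'))=\begin{cases}
g(y,u')&\text{if }V(x)\le R(y)\text{ and }u>\rho,\\
h(x,y,u')&\text{otherwise.}
\end{cases}
\]
Then $f(x,y,\eps_1)$ has law $Q(y,x,\cdot)$, and
\begin{equation}\label{eq:meet}
\P\big(f(x,y,\eps_1)\ne f(x',y,\eps_1)\big)\le\rho
\quad\text{if }V(x),V(x')\le R(y).
\end{equation}
We use this $f$ for the rest of the section.

\begin{lemma}\label{lem:moment}
Let $s\in\N$ and let $(X_t)_{t\ge s}$ solve \eqref{eq:iter}, with $(X_s,\bY)$
independent of $(\eps_t)_{t>s}$. If $\E[V(X_s)\mid\bY]\le v$ for a constant $v$,
then
\[
\E[V(X_t)\,\ga_t\cdots\ga_{t+L-1}]\le(1+v)D_L,\qquad t\ge s,\ L\ge0.
\]
\end{lemma}
\begin{proof}
Iterating \eqref{eq:drift} gives
\[
\E[V(X_t)\mid\bY]\le v\,\ga_s\cdots\ga_{t-1}
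+\sum_{i=s}^{t-1}K_i\ga_{i+1}\cdots\ga_{t-1}.
\]
Multiply by $\ga_t\cdots\ga_{t+L-1}$ and take expectations. Since $K_{s-1}\ge1$,
the result is at most $v\,d_{t+L-s}+\sum_{i=s}^{t-1}d_{t+L-1-i}\le(1+v)D_L$.
\end{proof}

The next lemma handles one block in a frozen environment.

\begin{lemma}\label{lem:block}
Fix $L\ge1$ and $y_0,\ldots,y_{L-1}\in\Y$. Let $\xi$ and $\xi'$ solve
$\xi_{t+1}=f(\xi_t,y_t,\eps_{t+1})$ with $\xi_0=x$ and $\xi_0'=x'$. Then
\begin{equation}\label{eq:block}
\P(\xi_L\ne\xi'_L)\le\rho+\frac{V(x)+V(x')}2\prod_{t=0}^{L-1}(1+r)\ga(y_t).
\end{equation}
\end{lemma}
\begin{proof}
We use induction on $L$. Put $w=(V(x)+V(x'))/2$. If $2w\le R(y_0)$, then
\eqref{eq:meet} gives $\P(\xi_L\ne\xi_L')\le\P(\xi_1\ne\xi_1')\le\rho$.
Otherwise $K(y_0)<r\ga(y_0)w$, so by $K\ge1$ and \eqref{eq:drift},
\[
\max\Big\{1,\ \E\frac{V(\xi_1)+V(\xi_1')}2\Big\}
\le\ga(y_0)w+K(y_0)\le(1+r)\ga(y_0)w.
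\]
For $L=1$, this makes the right side of \eqref{eq:block} at least $1$. For
$L>1$, condition on $\eps_1$, apply the case $L-1$ to the starting points
$\xi_1,\xi_1'$, and take expectations using the last display.
\end{proof}

\begin{proposition}\label{prop:coupling}
Let Assumption \ref{as:main} hold. Suppose that $(X_0,\bY)$ is independent of
$(\eps_t)_{t\ge1}$ and that $\E[V(X_0)\mid\bY]\le v$ for a constant $v$. Then,
for all $x\in\X$, $j\in\N$ and $n\ge L_0^2$,
\[
\P\big(X_{j+n}\ne Z^x_{j,j+n}\big)\le\big(2+v+V(x)\big)\,\delta_n,
\qquad\text{where }\ \delta_n=\frac{\rho^{\fl{\sqrt n}}}{1-\rho}.
\]
\end{proposition}
\begin{proof}
Put $L=\fl{\sqrt n}$ and $M=1+(v+V(x))/2$. For $t\ge j$, let $X'_t=Z^x_{j,t}$
and $\Delta_t=\P(X_t\ne X_t')$. Condition on $\bY,X_0,\eps_1,\ldots,\eps_t$. If
$X_t=X_t'$, the two paths stay together. If not, apply Lemma \ref{lem:block} to
the next $L$ steps. Taking expectations,
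\[
\Delta_{t+L}\le\rho\Delta_t
+(1+r)^L\,\E\Big[\frac{V(X_t)+V(X_t')}2\,\ga_t\cdots\ga_{t+L-1}\Big]
\le\rho\Delta_t+M\rho^L,
\]
where the last step uses Lemma \ref{lem:moment} for $X$ and $X'$, and
\eqref{eq:D}. Iterating $L$ times from $\Delta_j\le1$ yields
\[
\Delta_{j+n}\le\Delta_{j+L^2}\le\rho^L+\frac{M\rho^L}{1-\rho}\le2M\delta_n.
\qedhere
\]
\end{proof}

When $X_0$ is independent of $\bY$ we may take $v=\E V(X_0)$. This gives the
estimate of \cite[Lemma 2.4]{L}, with constants that depend only on
$\bar\beta$, $\bar\ga$ and $r$. The main theorem follows.

\begin{theorem}\label{thm:main}
Let $X$ be an MCRE satisfying Assumption \ref{as:main}, with $X_0$ independent
of $\bY$ and $\E V(X_0)<\infty$. Suppose that $d_n<\infty$ for every $n\in\N$,
and that $|\Phi|^p\le C(1+V)$ for some $p>1$ and $C>0$.
\begin{enumerate}[A)]
\item If $\bY$ is strongly mixing, then $S_n/n\to0$ in $L^1$.
\item If $\alpha^Y(n)=O(n^{-\theta})$ for some $\theta>0$, then $S_n/n\to0$
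almost surely.
\item If $p>2$ and $\sum_n(n+1)^2\alpha^Y(n)^{(p-2)/(p+2)}<\infty$, then the
Gaussian approximation \eqref{eq:clt} and the tail bound \eqref{eq:tail} hold.
\end{enumerate}
The finiteness of the $d_n$ and the growth condition on $\Phi$ can be replaced
by the single hypothesis $\sup_n\E|\Phi(X_n)|^p<\infty$.
\end{theorem}
\begin{proof}
If every $d_n$ is finite, then $D_0<\infty$ by \eqref{eq:D}, and Lemma
\ref{lem:moment} with $L=0$ gives $\sup_n\E|\Phi(X_n)|^p<\infty$. By Proposition
\ref{prop:coupling}, $b(n)$ decays faster than every power of $n$. Hence
$a_n=\alpha^Y(n)+b(n)$ satisfies whichever of the three conditions $\alpha^Y(n)$
satisfies, and Theorem \ref{thm:general} applies.
\end{proof}

Part B) is slightly stronger than in \cite{L}, where
$\alpha^Y(n)=O(n^{-q/(q-2)})$ and $q/2<p\le q$ are required for some $q>2$.

\medskip
We turn to stationary environments. The proof of \cite[Theorem 2.7]{L} relies on
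the existence theorem of \cite{T1}, a moment estimate for the stationary
solution, and a second run of the coupling computation. None of these is needed
if one applies Proposition \ref{prop:coupling} to the backward scheme of Loynes
\cite{Lo}. Extend the noise to all $t\in\Z$, independently of everything else.

\begin{theorem}\label{thm:stationary}
Let $(Y_t)_{t\in\Z}$ be strictly stationary, and let Assumption \ref{as:main}
hold. There is an MCRE $X^*$ solving \eqref{eq:iter} such that
$(Y_t,X_t^*)_{t\in\Z}$ is stationary, and the law of such a pair is unique.
Whenever $(X_0,\bY)$ is independent of $(\eps_t)_{t\ge1}$, the time
$\tau=\inf\{n\in\N:X_n=X_n^*\}$ is almost surely finite, and $X_n=X_n^*$ for
$n\ge\tau$. If, in addition, $X_0$ is independent of $\bY$, then
\[
\sup_B|\P(X_n\in B)-\P(X^*_n\in B)|\le\P(\tau>n)
\le4\big(1+\E V(X_0)\big)\delta_n,\qquad n\ge L_0^2.
\]
\end{theorem}
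\begin{proof}
Fix $x\in\X$. By stationarity and Proposition \ref{prop:coupling} with $X_0=x$,
\begin{equation}\label{eq:back}
\P(Z^x_{s',t}\ne Z^x_{s,t})\le2(1+V(x))\,\delta_{t-s},\qquad s'\le s\le t-L_0^2.
\end{equation}
Take $s'=s-1$. Since $\sum_n\delta_n<\infty$, the Borel--Cantelli lemma shows
that $Z^x_{s,t}$ is almost surely constant for all sufficiently negative $s$.
Call this value $X_t^*$. It solves \eqref{eq:iter} and is a fixed function of
$(Y_{t-k},\eps_{t-k+1})_{k\ge1}$, so $X^*$ is an MCRE and $(Y_t,X_t^*)$ is
stationary. By Proposition \ref{prop:coupling} with $j=0$, changing $x$ does not
change $X^*$ almost surely.

Suppose $\E[V(X_0)\mid\bY]\le v$. Let $s'\to-\infty$ in \eqref{eq:back} with
$s=0$ and $t=n$, and add the bound of Proposition \ref{prop:coupling} with
$j=0$. This gives
\[
\P(\tau>n)=\P(X_n\ne X_n^*)\le\big(4+v+3V(x)\big)\delta_n.
\]
For the stated rate, take $v=\E V(X_0)$ and $x$ with $V(x)\le v$. For a general
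$X_0$ and any $v\ge V(x)$, replace $X_0$ by $x$ on $\{V(X_0)>v\}$. This shows
that $\P(\tau=\infty)\le\P(V(X_0)>v)$, which tends to $0$ as $v\to\infty$.
Finally, any stationary MCRE, realized through \eqref{eq:iter} from time $0$ on,
agrees with $X^*$ from time $\tau$ on. The two stationary pairs therefore have
the same law.
\end{proof}

\begin{remark}\rm
The functional limit theorem \cite[Theorem 2.14]{L} follows in the same way. In
the setting of Theorem \ref{thm:main}, let $p>2$,
$\sum_nn^{2/(p-2)}\alpha^Y(n)<\infty$ and $\liminf_n\sigma_n>0$. Since
$\alpha^{\Phi(X)}(n)\le a_{\fl{n/2}}$, Theorem \ref{thm:mp} applies to
$\Phi(X)$.

In \cite{L} the variance condition is derived from the hypothesis
$\liminf_n\frac1n\sum_{k<n}\E[|g_k|^2/\|I_k\|]>0$. Here
$g_k=\partial_{y_k}\E[S_n\mid\bY]$, and $I_k$ is the covariance matrix, given
$\bY$, of the score $\ell_k=\partial_y\log p_{Y_k}(X_{k+1}\mid X_k)$ of the
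transition density. We have nothing to add to this Cram\'er--Rao step. The
regularity assumed there makes the $\ell_k$ martingale differences given $\bY$,
with $\E[S_n\ell_k\mid\bY]=g_k$. Bessel's inequality for the orthogonal
variables $\langle g_k,\ell_k\rangle$ then gives
$\var(S_n\mid\bY)\ge\sum_{k<n}|g_k|^2/\|I_k\|$.
\end{remark}

\section{The single-server queue}\label{sec:queue}

Let the service times $Y_t$ take values in $[0,M]$. Let the inter-arrival times
$\eps_t\ge0$ be i.i.d.\ and independent of $\bY$. The waiting times satisfy
$X_0=0$ and $X_{t+1}=(X_t+Y_t-\eps_{t+1})_+$. Put
$T_{i,t}=\sum_{k=i}^{t-1}(Y_k-\eps_{k+1})$. As in \cite[Assumption 3.8]{L},
suppose that for some $\lambda>0$ the numbers
\[
e_l=\sup_{i\in\N}\E\exp(\lambda T_{i,i+l})
\quad\text{satisfy}\quad\limsup_{l\to\infty}e_l^{1/l}<1.
\]
In this model the classical formula for the waiting time \cite{Lo} makes
minorization unnecessary. We obtain \cite[Theorem 3.13]{L} without its
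conditions on the tail and the second moment of the inter-arrival times.

\begin{theorem}
For $\Phi(x)=x$, statements A) and B) of Theorem \ref{thm:main} hold. If
$\sum_n(n+1)^2\alpha^Y(n)^\eta<\infty$ for some $\eta\in(0,1)$, then
\eqref{eq:clt} and \eqref{eq:tail} hold.
\end{theorem}
\begin{proof}
Each $e_l$ is at most $e^{\lambda Ml}$, hence finite. By induction,
$Z^0_{j,t}=\max_{j\le i\le t}T_{i,t}$, and $X_t=Z^0_{0,t}$. Thus
$\E e^{\lambda X_t}\le\sum_le_l<\infty$. Also, $X_{j+n}\ne Z^0_{j,j+n}$ forces
$T_{i,j+n}>0$ for some $i<j$. By Markov's inequality $b(n)\le\sum_{l>n}e_l$,
which decays exponentially. Apply Theorem \ref{thm:general}, choosing $p$ with
$(p-2)/(p+2)=\eta$ for the last assertion.
\end{proof}

\appendix
\section{Limit theorems for strongly mixing sequences}\label{ap:mixing}

Let $(U_k)$ be real random variables with $C:=\sup_k\E|U_k|^p<\infty$ for some
$p>1$. Write $\alpha=\alpha^U$, $S_n=\sum_{k=1}^n(U_k-\E U_k)$ and
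$\sigma_n^2=\var(S_n)/n$. One estimate gives both laws of large numbers. The
truncation is as in Hansen \cite{H}, and the subsequence argument as in Etemadi
\cite{Et}.

\begin{lemma}\label{lem:lln}
If $\alpha(n)\to0$, then $S_n/n\to0$ in $L^1$. If $\alpha(n)=O(n^{-\theta})$ for
some $\theta>0$, then $S_n/n\to0$ almost surely.
\end{lemma}
\begin{proof}
Treating positive and negative parts separately, we may assume $U_k\ge0$. Write
$U_k=\min(U_k,M)+(U_k-M)_+$ with $M>0$. Bound the variance of the sum of the
first parts by \eqref{eq:cov}, and use $\E(U_k-M)_+\le CM^{1-p}$. This gives
\[
\frac{\E|S_n|}n\le M\Big(\frac2n\sum_{k=0}^{n-1}\alpha(k)\Big)^{1/2}+2CM^{1-p}.
\]
For the first claim, let $n\to\infty$ and then $M\to\infty$. For the second,
assume $\theta<1$ and take $M=n^{\theta/4}$, so that $\E|S_n|/n=O(n^{-\eta})$
for some $\eta>0$. Let $n_i=i^q$ with an integer $q>1/\eta$. Then
$\sum_i\E|S_{n_i}|/n_i<\infty$, so $S_{n_i}/n_i\to0$ almost surely. Since
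$S_n+C^{1/p}n$ is non-decreasing and $n_{i+1}/n_i\to1$, the whole sequence
converges.
\end{proof}

For $p>2$, Davydov's inequality \cite{D} states that, with an absolute constant
$c$,
\begin{equation}\label{eq:davydov}
|\cov(U_k,U_l)|\le c\,C^{2/p}\alpha(|k-l|)^{1-2/p}.
\end{equation}
The next two results are published theorems on triangular arrays, specialized to
a single sequence.

\begin{theorem}[{Ekstr\"om \cite[Theorem 1]{E}}]\label{thm:ekstrom}
If $p>2$ and $\sum_n(n+1)^2\alpha(n)^{(p-2)/(p+2)}<\infty$, then
$\E g(S_n/\sqrt n)-\E g(\sigma_nG)\to0$ for every bounded continuous $g$.
\end{theorem}

\begin{theorem}[{Merlev\`ede and Peligrad \cite[Corollary 2.2]{MP}}]\label{thm:mp}
Let $p>2$, $\sum_nn^{2/(p-2)}\alpha(n)<\infty$ and $\liminf_n\sigma_n>0$. Put
$k_n(t)=\min\{k\ge1:\var(S_k)\ge t\var(S_n)\}$. Then
$(S_{k_n(t)}/\var(S_n)^{1/2})_{t\in[0,1]}$ converges in distribution to standard
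Brownian motion in $D([0,1])$ with the uniform topology.
\end{theorem}

\section{Counterexample without uniform integrability bounds}\label{ap:example}

In place of $d_n<\infty$, Assumption 2.2 of \cite{L} asks only that
$\E[K_j\ga_{j+1}\cdots\ga_{j+n}]<\infty$ for each $j\in\N$ and $n\ge1$. This
does not suffice for Theorem \ref{thm:main}.

Take $\X=\R$, $\Y=\N$, $Y_t=t$ and $X_0=0$. Let $Q(y,x,\cdot)$ be uniform on
$\{-(y+1),\,y+1\}$, and put
\[
V(x)=|x|^3,\qquad K(y)=(y+1)^3,\qquad\ga(y)=\frac1{2K(y)}.
\]
The drift condition holds. Since $Q$ does not depend on $x$, minorization holds
with $\bar\beta=0$. We have $K_j\ga_{j+1}\le1/2$ and $\ga\le1/2$, so
$d_n\le2^{-n}$ for $n\ge1$, and $r=1/2$ is admissible. All the individual
expectations are finite, $\alpha^Y\equiv0$, and $\Phi(x)=x$ satisfies the growth
condition with $p=3$. Yet $|S_n-S_{n-1}|=n$, so $S_n/n$ does not tend to $0$
even in probability. The only hypothesis of Theorem \ref{thm:main} that fails is
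$d_0<\infty$.

\end{document}
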